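# Maps between Grassmannians: the Ramani–Sankaran conjecture and a vanishing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramani and Sankaran conjectured that every map between two distinct complex, or two distinct quaternionic, Grassmannians of the same dimension has degree zero, unless the target is a projective space. We prove the conjecture in a stronger form: every such map induces zero on all of reduced cohomology, and there are only finitely many homotopy classes of such maps. The same holds whenever the target has smaller dimension than the source, and in a large range where it has larger dimension.

## 1. Introduction

Let $\mathbb F=\mathbb C$ or $\mathbb H$, and let $\mathbb FG_{n,k}$ be the Grassmannian of $k$-planes in $\mathbb F^n$. We consider continuous maps
$$f:\mathbb FG_{n,k}\longrightarrow \mathbb FG_{m,l},\qquad 1\le k\le n/2,\quad 1\le l\le m/2 .$$
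Put $k'=n-k$ and $l'=m-l$, so the dimensions over $\mathbb F$ are $kk'$ and $ll'$. Let $A_{n,k}$ be the ring $H^*(\mathbb FG_{n,k};\mathbb Q)$ with degrees divided by $\dim_{\mathbb R}\mathbb F$. It does not depend on $\mathbb F$. A graded ring homomorphism is *trivial* if it vanishes in all positive degrees.

### Previous results

Suppose $kk'=ll'$. Ramani and Sankaran [RS] proved that $\deg f=0$ if $k<l$, and conjectured the same for $2\le l<k$. The analogue for algebraic morphisms is due to Paranjape and Srinivas [PS]. Sankaran and Sarkar [SS] proved the conjecture when
$$(k^2-1)(k'^2-1)(l^2-1)(l'^2-1)$$
is not a perfect square. By Siegel's theorem, this covers all sufficiently large $n$ for fixed $k,l$. The product can be a square: Oesterlé found the example $(k,k',l,l')=(69,1121,23,3363)$. Mandal [Ma, §3] records this example and lists the square case as open as of August 2026.

Triviality of $f^*$ is much stronger than $\deg f=0$. For distinct Grassmannians it was known in the following ranges, none of which contains a pair of equal dimension.

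- Chakraborty and Sankaran [CS] treat $l<k$ and $l'<k'$, with $k'$ large compared with $l$.
- Chakraborty and Masuti [CM] treat $m=n$ when $l<k$ and $n\ge 2k^2+k-2$, and for certain $l>k\ge2$ when $n\ge 3l^2-2$. They deduce corresponding results for $m<n$, and leave the general case $m=n$ open.

For $(m,l)=(n,k)$, Hoffman [Ho] classified the endomorphisms that are nonzero in degree one. Lin [Li] recently proved that all the others are trivial.

### New results

**Theorem A.** *Suppose $(m,l)\ne(n,k)$ and $l(m-l)\le k(n-k)$. If equality holds, suppose also that $l\ge2$. Then every graded ring homomorphism $A_{m,l}\to A_{n,k}$ is trivial.*

**Theorem B.** *Every graded ring homomorphism $A_{m,l}\to A_{n,k}$ is trivial in each of the following cases, with no assumption on dimensions:*

1. *$m<n$;*
2. *$m=n$, $k\ge2$ and $l\ne k$;*
3. *$l<k$ and $m-l<(k-l+1)(n-k-l+1)$.*

**Corollary C.** *Under the hypotheses of either theorem, every continuous map $\mathbb FG_{n,k}\to\mathbb FG_{m,l}$ induces zero on reduced integral cohomology and is rationally null-homotopic. There are only finitely many homotopy classes of such maps. In particular, the Ramani–Sankaran conjecture holds.*

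The exceptions in Theorem A are necessary. The identity accounts for $(m,l)=(n,k)$. Also, whenever $l'\ge kk'$, the assignment $c_1\mapsto c_1$, $c_i\mapsto0$ $(i>1)$ on Chern classes defines a nontrivial homomorphism. This accounts for projective targets. It also shows that the bound in B(3) is exact for $l=1$, and asymptotically exact for fixed $l$ as $k\to\infty$. The hypothesis $k\ge2$ in B(2) is necessary by [CM, Example 4.1].

Together with [Ho] and [Li], Theorem A determines all graded homomorphisms $A_{m,l}\to A_{n,k}$ with $ll'\le kk'$.

### Method and credit

For $m\le n$ we evaluate cohomology classes at roots of unity (§3). This adapts to two different Grassmannians the method that Lin [Li] used for endomorphisms. The restriction to hook partitions and the computation in Case 2 of §3 are taken from there.

For $m>n$ we use a lower bound for the degree of a relation among the first $l$ Chern classes (Proposition 2). That bound follows from a Hilbert series formula conjectured by Reiner and Tudose [RT] and proved in a recent preprint of Xiong [X], so its statement is not new. We give a short direct proof in §4.

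These two methods leave one boundary family of pairs of equal dimension. We settle it in §5 using unique factorization and norms in cyclotomic fields. None of the proofs depends on the results of [Li] or [X].

## 2. Notation and a basic identity

We use standard facts about symmetric functions [Mac, Ch. I] and Schubert calculus [F, Ch. 9].

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Q$. Write $e_i,h_i,p_i,s_\lambda$ for the elementary, complete, power sum and Schur functions. Under the Hall inner product, the $s_\lambda$ are orthonormal and the $p_\nu$ are orthogonal.

The *rank* of a partition is $\operatorname{rk}\lambda=\#\{i:\lambda_i\ge i\}$. A *hook* is a partition of rank one. We write $\lambda\subset k\times k'$ if $\lambda$ has at most $k$ rows and at most $k'$ columns.

Let $R_k=\mathbb Q[e_1,\dots,e_k]$ be the ring of symmetric polynomials in $k$ variables. Then
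$$A_{n,k}=R_k/I_{n,k}=\Lambda/\mathcal I,$$
where $I_{n,k}=(h_{k'+1},\dots,h_n)$ and $\mathcal I=(e_i,h_j: i>k,\ j>k')$. The $s_\lambda$ with $\lambda\subset k\times k'$ form a basis of $A_{n,k}$, and all other $s_\lambda$ vanish there. The Poincaré dual basis element to $s_\lambda$ is $s_{\lambda^\vee}$, where $\lambda^\vee_i=k'-\lambda_{k+1-i}$. Also $e_1^{kk'}\neq0$ in $A_{n,k}$.

Let $\varphi:A_{m,l}\to A_{n,k}$ be a graded homomorphism. Lift it to a graded homomorphism $\Phi:R_l\to R_k$, so that $\Phi(I_{m,l})\subset I_{n,k}$. Set
$$E(z)=\sum_{i=0}^{l}(-1)^i\Phi(e_i)z^i,\qquad H(z)=\sum_{j=0}^{l'}\Phi(h_j)z^j .$$
The series $\sum(-1)^ie_iz^i$ and $\sum h_jz^j$ are mutually inverse, and $h_j\in I_{m,l}$ for $j>l'$. Hence
$$E(z)H(z)=1+\sum_{d=1}^{m}F_dz^d,\qquad F_d\in I_{n,k}\text{ homogeneous of degree }d. \tag{1}$$

## 3. The case $m\le n$

Let $\mathcal S_k$ be the set of $k$-element sets of $n$-th roots of unity. Elements of $R_k$ define complex-valued functions on $\mathcal S_k$. The next lemma is standard in quantum Schubert calculus. Part (c) is the duality of Hengelbrock [He] and Postnikov [P].

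**Lemma 1.**

(a) *Let $F\in I_{n,k}$ be homogeneous of degree $d$. As a function on $\mathcal S_k$, it is zero if $d<n$, a rational constant if $d=n$, and a rational multiple of $e_1$ if $d=n+1$.*

(b) *The functions $s_\lambda$, $\lambda\subset k\times k'$, are linearly independent over $\mathbb C$ on $\mathcal S_k$. Hence a homogeneous $F\in R_k$ of degree less than $n$ vanishes on $\mathcal S_k$ if and only if $F\in I_{n,k}$.*

(c) *There is an involution $\lambda\mapsto\lambda^*$ of the partitions in $k\times k'$ such that*
$$|\lambda^*|=n\operatorname{rk}\lambda-|\lambda|,\qquad \overline{s_\lambda(S)}=\pm s_{\lambda^*}(S)\quad(S\in\mathcal S_k),$$
*with a sign independent of $S$.*

*Proof.* (a) For $S\in\mathcal S_k$,
$$\sum_jh_j(S)z^j=\frac{\prod_{x^n=1,\ x\notin S}(1-xz)}{1-z^n}.$$
So $h_j(S)=0$ for $k'<j<n$, and $h_n(S)=1$. Thus $F=\sum_{j=k'+1}^nG_jh_j$ agrees on $\mathcal S_k$ with $G_n$, which has degree $d-n$.

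(b) For $S=\{x_1,\dots,x_k\}$ we have
$$s_\lambda(S)=\det(x_i^{\lambda_j+k-j})\big/\det(x_i^{k-j}).$$
The exponent sets $\{\lambda_j+k-j\}$ run over all $k$-subsets of $\{0,\dots,n-1\}$. The numerators are therefore the entries of the $k$-th exterior power of the invertible $n\times n$ Fourier matrix. This proves independence. The second assertion follows from (a), by expanding $F$ modulo $I_{n,k}$ in the Schur basis.

(c) Conjugation replaces $x_i$ by $x_i^{-1}$. After conjugating, multiply row $i$ of both determinants by $x_i^{k-1}$ and use $x_i^n=1$. An exponent $c<k$ becomes $k-1-c$, and an exponent $c\ge k$ becomes $n+k-1-c$. This is an involution of $\{0,\dots,n-1\}$ preserving $\{0,\dots,k-1\}$, and it defines $\lambda^*$. Exactly $\operatorname{rk}\lambda$ of the exponents $\lambda_j+k-j$ are at least $k$. Summing the new exponents gives the formula for $|\lambda^*|$. ∎

**Proof of Theorem B(1).** Evaluate (1) at $S\in\mathcal S_k$. By Lemma 1(a), $E_S(z)H_S(z)=1$ in $\mathbb C[z]$, so $E_S(z)=1$. Thus $\Phi(e_1),\dots,\Phi(e_l)$ vanish on $\mathcal S_k$. By Lemma 1(b) they lie in $I_{n,k}$. ∎

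**Proof of Theorem B(2).** Suppose $\varphi$ is nontrivial. By (1) and Lemma 1(a), there is $\alpha\in\mathbb Q$ with
$$E_S(z)H_S(z)=1-\alpha z^n\qquad\text{for all }S\in\mathcal S_k. \tag{2}$$
If $\alpha=0$, the preceding proof shows that $\varphi$ is trivial. So $\alpha\ne0$.

Fix $\theta\in\mathbb C$ with $\theta^n=\alpha$. Since $l+l'=n$, the polynomial $E_S$ has degree exactly $l$. So $E_S(z)=\prod_{x\in T}(1-\theta xz)$ for some $T=T(S)\in\mathcal S_l$. Consequently
$$\Phi(g)(S)=\theta^{\deg g}g(T)\qquad\text{for homogeneous }g\in R_l.$$

Let $U\subset A_{n,k}$ and $U'\subset A_{n,l}$ be the spans of the Schur classes of hooks. We claim that
$$\varphi(U')\subset U. \tag{3}$$
Let $\nu\subset l\times l'$ be a hook of size $j$. Then $0<j<n$ and $|\nu^*|=n-j$. Lemma 1(c), applied to $T$, gives
$$\overline{\Phi(s_\nu)(S)}=\pm\,\bar\theta^{\,j}\theta^{\,j-n}\,\Phi(s_{\nu^*})(S).$$
Write $\varphi(s_\nu)=\sum a_\lambda s_\lambda$. By Lemma 1(a) and (c), the left side is $\sum\pm a_\lambda s_{\lambda^*}(S)$, and the right side is a combination of Schur basis functions of degree $n-j$. By Lemma 1(b), $a_\lambda\ne0$ forces $n\operatorname{rk}\lambda-j=n-j$. So $\lambda$ is a hook, which proves (3).

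By Pieri's rule, $e_i$, $h_j$ and $e_ih_j$ lie in $U'$ for all $i,j\ge1$.

*Case 1: $\varphi(e_1)\ne0$.* Then $\varphi(e_1)$ is a nonzero multiple of $e_1$. Since $e_1^{kk'}\ne0$ in $A_{n,k}$, we get $ll'\ge kk'$. As $l\ne k$, this means $k<l\le l'<k'$.

Let $y$ be $\varphi(e_l)$ or $\varphi(h_{l'})$. By (3) and $e_1=h_1$, both $y$ and $e_1y$ lie in $U$. Suppose a hook $\lambda$ with at least two rows and two columns occurs in $y$. Adding the cell $(2,2)$ gives a non-hook in $k\times k'$ that contains no other hook of size $|\lambda|$. This non-hook then occurs in $e_1y$, which is impossible.

So only a single row or a single column can occur in $y$. A column of length $l$ or $l'$ does not fit in $k\times k'$. Hence
$$\varphi(e_l)=\beta h_l,\qquad \varphi(h_{l'})=\gamma h_{l'}$$
for some $\beta,\gamma\in\mathbb Q$. By (2), $\Phi(e_l)$ and $\Phi(h_{l'})$ are nonzero on $\mathcal S_k$, so $\beta\gamma\ne0$ by Lemma 1(a).

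Now $e_lh_{l'}=0$ in $A_{n,l}$. But $h_lh_{l'}\ne0$ in $A_{n,k}$, because it contains $s_{(l',l)}$, where $k\ge2$ and $l'<k'$. This is a contradiction.

*Case 2: $\varphi(e_1)=0$.* Take the least $j$ with $y=\varphi(e_j)\ne0$. Then $2\le j\le l\le n/2\le k'$, and $\varphi(h_j)=(-1)^{j-1}y$. By (3), both $y$ and $y^2=\pm\varphi(e_jh_j)$ lie in $U$. Write
$$y=\sum_{0\le i<\min(j,k)}a_is_{(j-i,1^i)},$$
and let $t$ be the least index with $a_t\ne0$.

If $t=0$, duality in the $2\times j$ rectangle shows that $s_{(j,j)}$ occurs in $y^2$ with coefficient $a_0^2+a_1^2>0$.

If $t\ge1$, restrict this Schur expansion to $t+1\le k$ variables. There it equals $a_te_{t+1}h_{j-t-1}$. By Pieri's rule, $s_{(j-t+1,\,j-t+1,\,2^{t-1})}$ occurs in $y^2$ with coefficient $a_t^2$.

In both cases a non-hook in $k\times k'$ occurs in $y^2$. This contradicts $y^2\in U$. ∎

## 4. Relations among the first Chern classes

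For $1\le r\le k$ put
$$\rho_r=(k-r+1)(k'-r+1)+r .$$
For $r<k$ we have $\rho_r-\rho_{r+1}=n-2r>0$. So the sequence $\rho_1,\dots,\rho_k$ is strictly decreasing.

**Proposition 2.** *Let $1\le l\le k$. A nonzero homogeneous polynomial in $e_1,\dots,e_l$ that vanishes in $A_{n,k}$ has degree at least $\rho_l$.*

Let $J_r\subset\Lambda=\mathbb Q[p_1,p_2,\dots]$ be the ideal generated by the $r\times r$ minors of the Hankel matrix $(p_{i+s})_{1\le i\le r,\ s\ge0}$. We use the classical theorem that Hankel minors generate the ideals of the secant varieties of a rational normal curve ([GP]; [E, §4]), in the following form.

> **(H)** A polynomial in $p_1,p_2,\dots$ lies in $J_r$ if it vanishes under every substitution $p_i=\sum_{t=1}^{r-1}w_ty_t^i$ with $w_t,y_t\in\mathbb C$.

A polynomial involves only finitely many variables, so (H) is the usual statement for a rational normal curve of sufficiently large degree. For $r=1$ it is obvious.

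The next proof uses lowest-order terms in the power sums and the substitution $p_i\mapsto ip_i$. Both devices appear in Clifford and Stanley [ClS].

**Lemma 3.** *Let $g\ne0$ be a rational linear combination of Schur functions of rank at least $r$. Then $\langle f,g\rangle\neq0$ for some $f\in J_r$.*

*Proof.* Substitute $p_i=\sum_{t=1}^{r-1}(u_t^i-v_t^i)$. This sends $s_\lambda$ to
$$\sum_{\mu\subset\lambda}(-1)^{|\lambda/\mu|}s_\mu(u)\,s_{(\lambda/\mu)^{\mathsf T}}(v),$$
where $\mathsf T$ denotes transposition. A nonzero term requires that $\mu$ have at most $r-1$ rows, and that each row of $\lambda/\mu$ have at most $r-1$ cells. This is impossible if $\lambda_r\ge r$. So the substitution kills $g$.

Now take $u_t=(1+\varepsilon w_t)y_t$ and $v_t=y_t$, so that
$$p_i=\varepsilon\, i\sum_tw_ty_t^i+O(\varepsilon^2).$$
Write $g=\sum b_\nu p_\nu$. Let $q$ be the least number of parts $\ell(\nu)$ of a partition with $b_\nu\ne0$. The coefficient of $\varepsilon^q$ shows that
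$$f=\sum_{\ell(\nu)=q}b_\nu\,\nu_1\cdots\nu_q\;p_\nu$$
vanishes under every substitution $p_i=\sum_tw_ty_t^i$. By (H), $f\in J_r$. Finally,
$$\langle f,g\rangle=\sum_{\ell(\nu)=q}b_\nu^2\,\nu_1\cdots\nu_q\,\langle p_\nu,p_\nu\rangle>0.\qquad∎$$

**Proof of Proposition 2.** For $s\ge0$, let $L_s$ be the derivation of $\Lambda$ with $L_sp_i=ip_{i+s}$. From $\sum h_jz^j=\exp(\sum p_iz^i/i)$ and Newton's identity,
$$L_sh_j=\sum_{i=1}^jp_{i+s}h_{j-i}=(j+s)h_{j+s}-\sum_{i=1}^sp_ih_{j+s-i}.$$
So $L_sh_j\in(h_j,\dots,h_{j+s})$. The automorphism $p_i\mapsto-p_i$ commutes with $L_s$ and sends $h_j$ to $(-1)^je_j$. Hence also $L_se_j\in(e_j,\dots,e_{j+s})$. Therefore $L_s\mathcal I\subset\mathcal I$.

We have $\mathbb Q[e_1,\dots,e_l]=\mathbb Q[p_1,\dots,p_l]$. Let $F$ be a nonzero homogeneous element of $\mathcal I\cap\mathbb Q[p_1,\dots,p_l]$ of least degree $d$. Let $r\le l$ be the largest index such that $p_r$ occurs in $F$, and put $G_i=i\,\partial F/\partial p_i$. Then $G_r$ is nonzero of degree $d-r$, so $G_r\notin\mathcal I$ by minimality.

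For every $s\ge0$,
$$\sum_{i=1}^rG_i\,p_{i+s}=L_sF\in\mathcal I .$$
Cramer's rule, applied to any $r$ of these equations, gives $J_rG_r\subset\mathcal I$.

Write $G_r\equiv\sum a_\mu s_\mu\pmod{\mathcal I}$ with $\mu\subset k\times k'$, and put $g=\sum a_\mu s_{\mu^\vee}\neq0$. By Poincaré duality, for any $f\in\Lambda$ the number $\langle f,g\rangle$ is the coefficient of the top Schur class in $fG_r\in A_{n,k}$. Hence $g$ is orthogonal to $J_r$.

By Lemma 3, some $\mu$ with $a_\mu\ne0$ has $\operatorname{rk}\mu^\vee<r$. Then $\mu^\vee_r\le r-1$, that is, $\mu_{k-r+1}\ge k'-r+1$. Therefore
$$d-r=|\mu|\ge(k-r+1)(k'-r+1),$$
and $d\ge\rho_r\ge\rho_l$. ∎

**Proof of Theorem B(3).** The hypothesis says that $m<\rho_l$. For degree reasons, $\Phi(e_1),\dots,\Phi(e_l)$ lie in the subring $\mathbb Q[e_1,\dots,e_l]$ of $R_k$. Hence so does the whole image of $\Phi$, and so do the $F_d$ in (1). By Proposition 2, all the $F_d$ are zero. Thus $E(z)H(z)=1$ over an integral domain, and $E(z)=1$. ∎

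For instance, in Oesterlé's example $l'=3363$, while $(k-l+1)(k'-l+1)=47\cdot1099$. So B(3) applies.

## 5. Proof of Theorem A

If $m<n$, apply B(1). If $m=n$, the hypotheses force $l<k$, so B(2) applies.

Assume now that $m>n$. Then $l<k$, since $k\le l\le m/2$ would give $l(m-l)\ge k(m-k)>kk'$. If $l=1$, then $l'<kk'$ by hypothesis, and B(3) applies. So assume $l\ge2$, and put
$$a=k-l,\qquad b=k'-l,\qquad\delta=m-n .$$
Then $1\le a\le b$ and $\delta\ge1$. Direct expansion gives
$$ab-l\delta=kk'-ll'\ge0,\qquad \rho_l-m=(ab-l\delta)+(l-1)(\delta-1).$$
Thus $m<\rho_l$, and B(3) applies, except when
$$m=n+1=\rho_l,\qquad ab=l\ge2. \tag{4}$$
Assume (4), and suppose that $\varphi$ is nontrivial.

**Step 1: reduction to two cases.** As in the proof of B(3), all $F_d$ lie in $P=\mathbb Q[e_1,\dots,e_l]$, and $F_d=0$ for $d<m$. So
$$E(z)H(z)=1-Fz^m\quad\text{in }P[z],\qquad F\in I_{n,k}.$$
Here $F\ne0$, since $E(z)\ne1$. In particular $E$ has degree exactly $l$.

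Over an algebraic closure of the fraction field of $P$, write $E(z)=\prod_{i=1}^l(1-u_iz)$. Each $u_i$ satisfies $u_i^m=F$. Hence
$$\Phi(e_l)^m=F^l .$$
Put $j=\gcd(l,m)$. By unique factorization in $P$, the multiplicity of every irreducible factor of $F$ is divisible by $m/j$. So
$$F=c\,y^{m/j},$$
where $c\in\mathbb Q^\times$ and $y\in P$ is nonzero and homogeneous of degree $j$.

Since $y$ has degree $j$, the relation $F$ involves only $e_1,\dots,e_j$. Proposition 2 gives $\rho_l=m\ge\rho_j$. As $j\le l$ and $\rho$ is strictly decreasing, $j=l$.

Thus $l=ab$ divides $m=2l+a+b+1$, and so $ab\mid a+b+1$.

- If $a=1$, then $b\mid2$, and $ab\ge2$ gives $b=2$.
- If $a=2$, then $2b\mid b+3$, and $b\ge2$ gives $b=3$.
- If $a\ge3$, then $ab\ge3b>a+b+1$, which is impossible.

With $v=m/l$, we conclude that $y^v\in I_{n,k}$ has degree $n+1$, and that
$$(n,k,l,v)=(7,3,2,4)\quad\text{or}\quad(17,8,6,3).$$

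**Step 2: a norm obstruction.** By Lemma 1(a), there is $\beta\in\mathbb Q$ with
$$y(S)^v=\beta\,e_1(S)\qquad\text{for all }S\in\mathcal S_k. \tag{5}$$
If $\beta=0$, then $y\in I_{n,k}$ by Lemma 1(b). This is impossible, because $y$ is nonzero of degree $l\le k'$. So $\beta\ne0$.

In both remaining cases $n$ is prime and $k=(n-1)/2$. Let $\zeta$ be a primitive $n$-th root of unity, and let $N$ be the norm from $\mathbb Q(\zeta)$ to $\mathbb Q$. Consider the following two members of $\mathcal S_k$:
$$S_1=\{1,\zeta,\dots,\zeta^{k-1}\},\qquad S_2=\{\zeta^i: i\text{ a nonzero square mod }n\}.$$
The number $e_1(S_1)=(1-\zeta^k)/(1-\zeta)$ is a quotient of Galois conjugates, so it has norm $1$. By (5),
$$N(e_1(S_2))=N\big(y(S_2)/y(S_1)\big)^v$$
is a $v$-th power in $\mathbb Q$. We evaluate $e_1(S_2)$ by the quadratic Gauss sum.

- For $n=7$, $e_1(S_2)=(-1\pm\sqrt{-7})/2$. Its norm from $\mathbb Q(\sqrt{-7})$ is $2$. So $N(e_1(S_2))=2^3$, which is not a fourth power.
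- For $n=17$, $e_1(S_2)=(-1\pm\sqrt{17})/2$. Its norm from $\mathbb Q(\sqrt{17})$ is $-4$. So $N(e_1(S_2))=(-4)^8=2^{16}$, which is not a cube.

Both cases are contradictory. Hence $\varphi$ is trivial. ∎

## 6. Proof of Corollary C

Let $X=\mathbb FG_{n,k}$, $Y=\mathbb FG_{m,l}$ and $\kappa=\dim_{\mathbb R}\mathbb F$, and let $f:X\to Y$ be continuous. By Theorem A or B, $f^*$ vanishes on reduced rational cohomology. Since $H^*(X;\mathbb Z)$ is torsion-free, $f^*$ also vanishes on reduced integral cohomology. When the dimensions agree, this gives $\deg f=0$, which is the conjecture.

The Chern classes of the tautological bundle (its symplectic Pontryagin classes if $\mathbb F=\mathbb H$) define a map
$$\chi:Y\to\prod_{i=1}^lK(\mathbb Z,\kappa i).$$
Let $W$ be its homotopy fibre. By the long exact homotopy sequence, $W$ is simply connected and has finitely generated homotopy groups.

The map $\chi$ is the classifying map $Y\to BU(l)$, or $Y\to BSp(l)$, followed by a rational equivalence. The homotopy fibre of the classifying map is a complex or quaternionic Stiefel manifold, which is rationally a product of odd spheres. Hence all even homotopy groups of $W$ are finite.

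Since $f^*$ vanishes on reduced integral cohomology, $\chi\circ f$ is null-homotopic. So $f$ lifts to $W$ up to homotopy. The space $X$ is a finite CW complex with only even-dimensional cells. Induction over the cells shows that $[X,W]$ is finite, and that $[X,W_{\mathbb Q}]$ has one element, where $W_{\mathbb Q}$ is the rationalization. Therefore $[X,Y]$ is finite and $f$ is rationally null-homotopic. ∎
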